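\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\title{Lyndon Interpolation in Extensions of the G\"odel--L\"ob Provability Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\GL}{\mathsf{GL}}
\newcommand{\K}{\mathcal K}
\newcommand{\lv}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\begin{abstract}
We determine which finitely axiomatizable normal extensions of the provability logic $\GL$ have the Lyndon interpolation property. They are the logics that have an axiom whose variables matter only at bounded depth, and whose frames of each depth are generated by a finite tree-like pattern. As applications, we show that all these logics are decidable and axiomatizable in two variables, and we classify and count the logics of finite depth with Lyndon interpolation.
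\end{abstract}

\section{Introduction}
A logic has the Lyndon interpolation property if every provable implication $\alpha\to\beta$ splits into provable implications $\alpha\to\theta$ and $\theta\to\beta$, where each variable occurring in $\theta$ positively (negatively) occurs positively (negatively) in both $\alpha$ and $\beta$. For the G\"odel--L\"ob logic $\GL$ this property is due to D.~Shamkanov \cite{Sham11,Sham14}. For the Grzegorczyk logic it was established by L.~Maksimova \cite{Mak14}, and Y.~Savateev and D.~Shamkanov \cite{SavSham} derived it from cut elimination for non-well-founded proofs. Non-well-founded calculi have since given Lyndon interpolation for further provability logics \cite{SMS1,SMS2}. These results concern particular systems. We ask which logics have the property at all.

Above $\mathsf{S4}$ such questions have finite answers. Maksimova showed that only finitely many normal extensions of $\mathsf{S4}$ have Craig interpolation (see \cite{GM}), and S.~Santschi and N.~Vooijs \cite{SV} completed her list. T.~Kurahashi \cite{Kur} settled Lyndon interpolation for its members of finite height. The situation above $\GL$ is different. There is a continuum of logics with Craig interpolation \cite{Mak89}, and A.~Chagrov \cite{Cha} proved that Craig interpolation cannot be recognized from a finite axiomatization. We know of no earlier description of the extensions of $\GL$ with Lyndon interpolation, even among logics of finite depth.

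Here we give such a description for all finitely axiomatizable logics and all logics of finite depth (Theorem \ref{main}). Its basic objects are \emph{patterns}. A pattern is a finite tree of types of points, in which every type is repeated once, twice or infinitely often, together with an accessibility relation invariant under all permutations of the repetitions. A decidable condition singles out the \emph{coherent} patterns. We prove that a logic of either kind has Lyndon interpolation if and only if
\begin{itemize}
\item it has an axiom whose variables matter only at points of bounded depth, and
\item for each $n$, its finite rooted frames of depth $n$, if there are any, are the p-morphic images of the frames generated by one coherent pattern.
\end{itemize}
The second condition is necessary for every extension of $\GL$, and proving this is the main part of the work. We do not characterize Lyndon interpolation for logics of infinite depth without a finite axiomatization. For infinite depth we also do not claim a decision procedure.

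The link between interpolation and amalgamation along bisimulations is known. It goes back to the bisimulation products of M.~Marx \cite{Marx}; see \cite{Kur} for a Lyndon version and \cite{LA} for an algebraic criterion. What is new here is the description of the classes of frames that admit such amalgams. The values $1,2,\omega$ also occur in Maksimova's list, and matchings between small sets of points are used in \cite{Kur}.

In Section \ref{SecPrel} we fix notation and pass from logics to classes of frames. In Section \ref{SecPat} we introduce patterns. In Section \ref{SecCons} we extract a pattern from a class of frames with amalgams, and in Section \ref{SecReal} we show that it generates the class. Section \ref{SecShal} deals with logics of infinite depth. In Section \ref{SecLyn} we prove the main theorem, and in Section \ref{SecApp} we draw some consequences.

\section{Preliminaries}\label{SecPrel}
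In this section we recall some standard facts (see \cite{CZ}) and derive an amalgamation property of frames from Lyndon interpolation.

The logic $\GL$ is the least normal modal logic containing $\Box(\Box p\to p)\to\Box p$. By a \emph{logic} we mean a normal extension of $\GL$. The least logic containing $\varphi$ is $\GL\oplus\varphi$. A logic has \emph{finite depth} if it contains $\Box^N\bot$ for some $N$. We put $\boxdot\varphi:=\varphi\wedge\Box\varphi$.

\begin{thm}[Shamkanov \cite{Sham11}]\label{GLlip}
$\GL$ has Lyndon interpolation.
\end{thm}

A \emph{frame} is a finite set with a transitive irreflexive relation $R$ and a root, which sees all other points. Here $a$ \emph{sees} $b$ if $aRb$, and $a$ sees a set if it sees one of its elements. The \emph{depth} of a point is the greatest number of $R$-steps that can be made from it. The depth of a frame is the depth of its root. Points of depth $0$ are \emph{leaves}, and the others are \emph{inner} points. A point and its successors form a \emph{cone}. Bisimulations and p-morphisms between frames are required to link the roots. Hence they preserve depth, and p-morphisms are onto.

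We use the following facts, in which $P$ is a finite set of variables.
\begin{itemize}
\item[(F1)] $\GL$ is the logic of all frames.
\item[(F2)] Up to equivalence in $\GL$, there are finitely many formulas $\chi\wedge\Box^N\bot$ with $\chi$ in the variables $P$.
\item[(F3)] Identifying the points of a finite model that satisfy the same formulas in $P$ is a p-morphism. In the resulting \emph{$P$-quotient} every set of points is definable.
\item[(F4)] An $L$-consistent formula that implies some $\Box^N\bot$ is true at the root of a model on a frame for $L$.
\end{itemize}
In a canonical model, the depth of a point is the least $k$ such that $\Box^{k+1}\bot$ is true at it, or $\infty$ if there is no such $k$. The successors of a point of finite depth $k$ have exactly the depths below $k$. A point of depth $\infty$ has successors of every depth, including $\infty$.

\begin{lem}\label{joint}
Let $L$ have Lyndon interpolation. Let $M_1,M_2$ be Kripke models in which all theorems of $L$ are true, and let $Z$ be a bisimulation between their underlying relations with $w_1Zw_2$. Suppose that
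\begin{itemize}
\item the set $\Gamma$ is true at $w_1$ and the set $\Delta$ is true at $w_2$;
\item $aZb$ and $a\models\sigma_j$ imply $b\models\tau_j$, for $j=1,\dots,k$;
\item no variable of $\Gamma,\sigma_1,\dots,\sigma_k$ occurs in $\Delta,\tau_1,\dots,\tau_k$.
\end{itemize}
Then $\Gamma\cup\Delta\cup\{\boxdot(\sigma_j\to\tau_j)\mid j\leqslant k\}$ is $L$-consistent.
\end{lem}
\begin{proof}
Otherwise there are conjunctions $\gamma,\delta$ of members of $\Gamma,\Delta$ such that, for new variables $r_j$,
\[L\vdash\gamma\wedge\bigwedge_j\boxdot(\sigma_j\to r_j)\to\neg\Bigl(\delta\wedge\bigwedge_j\boxdot(r_j\to\tau_j)\Bigr).\]
A Lyndon interpolant $\theta$ contains only the variables $r_j$, and only positively. Substituting $\sigma_j$ for $r_j$, we see that $\theta(\vec\sigma)$ is true at $w_1$. By induction on positive formulas, $\theta(\vec\tau)$ is true at $w_2$. Substituting $\tau_j$ for $r_j$, we find that $\delta$ is false at $w_2$, a contradiction.
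\end{proof}

An \emph{amalgam along} a bisimulation $Z$ between frames $A$ and $B$ is a frame $D$ with p-morphisms $u\colon D\to A$ and $v\colon D\to B$ such that $u(d)Zv(d)$ for all $d$. A \emph{Lyndon class} is a non-empty class of frames of the same depth that is closed under p-morphic images and contains an amalgam along every bisimulation between two of its members. The \emph{$n$-th slice} of a logic $L$ is the class of frames of depth $n$ that validate $L$.

\begin{lem}\label{slices}
If $L$ has Lyndon interpolation, then every non-empty slice of $L$ is a Lyndon class.
\end{lem}
\begin{proof}
The \emph{diagram} of a frame $A$ is a formula in variables $p_a$, $a\in A$. It says that the variable of the root is true, and that throughout the present cone exactly one $p_a$ is true and $p_a$ implies $\Diamond p_{a'}$ or $\neg\Diamond p_{a'}$ according as $aRa'$ or not. It holds at the root of a model on a frame exactly when the variables define a p-morphism onto $A$.

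Let $Z$ be a bisimulation between members $A,B$ of the $n$-th slice. Apply Lemma \ref{joint} to their diagrams, written in variables $p_a$ and $q_b$, and to the pairs $(p_a,\bigvee_{aZb}q_b)$. The resulting consistent formula implies $\Box^{n+1}\bot$, so (F4) gives an amalgam.
\end{proof}

\section{Patterns}\label{SecPat}
In this section we define patterns and show that coherent patterns generate Lyndon classes.

A \emph{word} is a strictly decreasing finite sequence of natural numbers. For a point $a$ and a word $w=i_1\dots i_k$, let $a[w]$ be the set of endpoints of the paths $aRa_1R\dots Ra_k$ in which $a_j$ has depth $i_j$. For the empty word, $a[w]=\{a\}$. A p-morphism $f$ maps $a[w]$ onto $f(a)[w]$.

A \emph{scheme of depth $n$} is a finite rooted tree, whose nodes are called \emph{types}. Every non-root type $\tau$ carries a non-empty word $w_\tau$ and a \emph{multiplicity} $\mu_\tau\in\{1,2,\omega\}$. Let $\bar w_\tau$ be the concatenation of the words on the path from the root to $\tau$. We require that $n\bar w_\tau$ be a word and that $\bar w_\tau$ determine $\tau$. Thus there are at most $2^n$ types.

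The empty sequence $\varepsilon$ is an \emph{address} of the root type. If $x$ is an address of type $\sigma$, the type $\tau$ is a child of $\sigma$, and $k<\mu_\tau$, then $x(\tau,k)$ is an address of type $\tau$. We call it the \emph{$\tau$-child} of $x$ with \emph{index} $k$. Let $U$ be the tree of all addresses. For $m\geqslant2$, let $U_m$ be its finite part in which all indices are less than $m$.

Let $G$ be the group of type-preserving automorphisms of the tree $U$. Two pairs of addresses are \emph{conjugate}, that is, lie in one $G$-orbit, exactly when they have the same types and their longest common prefixes have the same length. We often use the following consequence.
\begin{itemize}
\item[$(*)$] If $x\in U_m$ and $y\in U$, then $(x,y)$ is conjugate to some $(x,y')$ with $y'\in U_m$.
\end{itemize}
A \emph{pattern} $\Pi$ is a scheme together with a $G$-invariant binary relation $R$ on $U$. There are finitely many patterns of each depth.

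A \emph{placement} of $\Pi$ in a frame $A$ of depth $n$ is a map $h\colon U\to A$ such that
\begin{itemize}
\item $h(\varepsilon)$ is the root;
\item $h$ maps the $\tau$-children of each address $x$ onto $h(x)[w_\tau]$, and takes each of these values infinitely often if $\mu_\tau=\omega$.
\end{itemize}
The addresses of type $\sigma$ are then mapped onto $\mathit{root}[\bar w_\sigma]$. So a placement exists if and only if $|a[w_\tau]|\leqslant\mu_\tau$ whenever $\tau$ is a child of $\sigma$ and $a\in\mathit{root}[\bar w_\sigma]$. Any two placements in $A$ differ by an element of $G$.

We say that $A$ \emph{conforms} to $\Pi$ if some placement is a p-morphism from $(U,R)$ to $A$. In this case all placements are. Let $\K(\Pi)$ be the class of conforming frames. A placement followed by a p-morphism is a placement, so $\K(\Pi)$ is closed under p-morphic images.

The pattern $\Pi$ is \emph{coherent} if for all sufficiently large $m$:
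\begin{itemize}
\item[(C1)] $(U_m,R)$ is a frame of depth $n$ with root $\varepsilon$, in which all $\tau$-children of $x$ belong to $x[w_\tau]$;
\item[(C2)] this frame conforms to $\Pi$.
\end{itemize}

\begin{ex}\label{depth2}
Let $n=2$ and $b,\mu\in\{1,2,\omega\}$. Give the root type a child $\sigma$ with word $1$ and multiplicity $b$. Add a type $\tau$ of multiplicity $\mu$, either as a child of $\sigma$ with word $0$ or as a child of the root with word $10$. Optionally, give the root one more child, with word $0$ and multiplicity $\omega$. Let every address see its proper extensions. If $\tau$ is a child of the root, let also all $\sigma$-addresses see all $\tau$-addresses.

A conforming frame has at most $b$ points of depth $1$, each of which sees at most $\mu$ leaves. With the second position of $\tau$, they all see the same leaves. Without the optional type, every leaf is seen from depth $1$. These conditions are also sufficient, so the patterns are coherent. The position of $\tau$ is immaterial when $b=1$, and we obtain $5\cdot3\cdot2=30$ different classes.
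\end{ex}

A placement $h$ is \emph{$m$-regular} if, whenever $\mu_\tau=\omega$, every point of $h(x)[w_\tau]$ is the value of at least two $\tau$-children of $x$ with indices less than $m$.

\begin{lem}\label{regular}
Let $h$ be a placement in $A$.
\begin{itemize}
\item[(a)] If $h$ is an $m$-regular p-morphism, then its restriction to $U_m$ is a p-morphism.
\item[(b)] If $m\geqslant2|A|+2$ and $x,y\in U_m$, then $hg$ is $m$-regular for some $g\in G$ that fixes $x$ and $y$.
\end{itemize}
\end{lem}
\begin{proof}
(a) It suffices to strengthen $(*)$ by $h(y')=h(y)$. Follow $y$ from its common prefix with $x$, and at each step choose a child of the same type and value with index less than $m$. At the first step we must also avoid the child taken by $x$. If the multiplicity is $\omega$, we have two candidates. Otherwise we keep the step of $y$.

(b) Permute the children of each address, starting from the root. At most two of them have to stay fixed.
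\end{proof}

\begin{prop}\label{suff}
If $\Pi$ is coherent, then $\K(\Pi)$ is a Lyndon class. It consists of the p-morphic images of the frames $U_m$ for large $m$.
\end{prop}
\begin{proof}
The second claim follows from (C2) and Lemma \ref{regular}. Let $Z$ be a bisimulation between $A,B\in\K(\Pi)$. We build placements $u,v$ with $u(x)Zv(x)$ for all $x$. Given $u(x)Zv(x)$, put $S=u(x)[w_\tau]$ and $S'=v(x)[w_\tau]$. Every point of either set is $Z$-related to a point of the other.

If $\mu_\tau=\omega$, list the pairs of $Z\cap(S\times S')$ periodically. Otherwise both sets have at most $\mu_\tau\leqslant2$ points, and they can be covered by $\mu_\tau$ pairs from $Z$. Indeed, a relation between two-element sets that covers both of them contains a bijection. For large $m$ the placements $u,v$ are $m$-regular, so $U_m$ is an amalgam along $Z$.
\end{proof}

\begin{lem}\label{effective}
Coherence of a pattern is decidable. A frame conforms to a pattern if all its $\{p,q\}$-quotients do, under all valuations.
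\end{lem}
\begin{proof}
Let $h$ be a placement, and let $a_0,\dots,a_r$ be its values on the prefixes of an address $x$. If the $t$-th step of $x$ has a type $\tau$ of multiplicity $2$, let $a'_t$ be the other point of $a_{t-1}[w_\tau]$, or $a_t$ if there is none. The set $\{h(y)\mid xRy\}$ is a union of sets of the forms $a_t[w]$ and $a'_t[w]$, and the terms of this union depend only on the type of $x$. Hence conformity is expressed by a first-order sentence, which can be computed from $\Pi$.

Equip $U_m$ with $R$, the prefix order and the types. For $m,m'\geqslant k$, the second player wins the $k$-round Ehrenfeucht game on $U_m$ and $U_{m'}$ by keeping the subtrees spanned by the chosen points isomorphic. So (C1) and (C2) need to be checked for just one computable $m$.

Now suppose that $A$ does not conform. If there is no placement, some set $a[w_\tau]$ is too large. Two variables distinguish $\mu_\tau+1$ of its points, and the quotient has no placement either. If a placement $h$ is not a p-morphism, then for some $x$ and $a$ exactly one of $h(x)Ra$ and $a\in\{h(y)\mid xRy\}$ holds. Make $p$ true only at $a$. Then $h$ followed by the quotient map is not a p-morphism.
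\end{proof}

\section{The pattern of a Lyndon class}\label{SecCons}
In this section and the next one we prove the converse of Proposition \ref{suff}.

\begin{thm}\label{classes}
Every Lyndon class has the form $\K(\Pi)$ for a coherent pattern $\Pi$.
\end{thm}

We use induction on the depth $n$ of the class $\K$. The case $n=0$ is trivial, so let $n>0$. For a frame $A$, let $A^-$ be the frame of its inner points. For a frame $V$, let $V^\bullet$ be obtained by adding one new leaf, seen by all points. Put $\K^-=\{A^-\mid A\in\K\}$. Since $(A^-)^\bullet$ is an image of $A$, we have $V\in\K^-$ if and only if $V^\bullet\in\K$. It follows that $\K^-$ is a Lyndon class.

By the induction hypothesis, $\K^-=\K(\Pi^-)$ for a coherent pattern $\Pi^-$, with addresses $U^-$ and group $G^-$. We keep for the points of $A^-$ the depths they have in $A$, and accordingly add $1$ to all letters in $\Pi^-$.

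A \emph{test} is a pair $(A,h)$, where $A\in\K$ and $h$ is a placement of $\Pi^-$ in $A^-$. Let $h\lv x$ be the non-empty set of leaves seen by $h(x)$. For $x,y\in U^-$ we define
\[x\preceq y\ \Longleftrightarrow\ h\lv x\subseteq h\lv y\text{ for all tests},\qquad \nu(x)=\sup_{(A,h)}|h\lv x|.\]
The preorder $\preceq$ is $G^-$-invariant, and $yRx$ implies $x\preceq y$. We write $\approx$ for its equivalence and $\prec$ for its strict part. The words \emph{class}, \emph{minimal} and \emph{lower bound}, applied to addresses, refer to this preorder. If $x,y$ have the same type, then $(x,y)$ is conjugate to $(y,x)$, so $x\prec y$ is impossible. Hence all $\prec$-chains are finite.

An address $x$ is \emph{small} if $\nu(x)\leqslant2$. It is \emph{productive} if in some test there is a leaf in $h\lv x$ that belongs to no $h\lv y$ with $y\prec x$. Minimal addresses are productive. Choosing a minimal $x\preceq y$ for which $h\lv x$ contains a given leaf, we see that in every test
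\begin{equation}\label{union}
h\lv y=\bigcup\{h\lv x\mid x\preceq y,\ x\text{ is productive}\}.
\end{equation}
Put $\mu(x)=\nu(x)$ if $x$ is minimal and small, and $\mu(x)=\omega$ otherwise. All these notions are invariant under $G^-$ and under $\approx$.

We now extend $\Pi^-$ by giving each productive class $C$ its own $\mu(C)$ leaves. For each $G^-$-orbit of productive classes, choose a type $\sigma$ that occurs in these classes. Let $l$ be the least length of the longest common prefix of two equivalent, possibly equal, $\sigma$-addresses.

Two $\sigma$-addresses $x,y$ are equivalent if and only if their prefixes of length $l$ coincide. The direction from left to right is clear. For the converse, choose a $\sigma$-address $x'\approx x$ whose common prefix with $x$ has length exactly $l$. If the common prefix of $x$ and $y$ has length $l$, then $(x,y)$ is conjugate to $(x,x')$. If it is longer, then $(y,x')$ is conjugate to $(x,x')$. In both cases $x\approx y$.

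Thus the classes in our orbit correspond to the addresses of the type $\sigma'$ that lies at distance $l$ from the root on the path to $\sigma$. Add a child $\tau$ of $\sigma'$ with $\bar w_\tau=\bar w_\sigma0$, whose multiplicity is the value of $\mu$ on these classes. For a new address $\lambda$, let $C(\lambda)$ be the class corresponding to its parent. Extend $R$ by
\[yR\lambda\ \Longleftrightarrow\ C(\lambda)\preceq y\qquad(y\in U^-).\]
This defines a pattern $\Pi$. By $(*)$, a productive class meets $U^-_m$ exactly when the corresponding parent lies in $U^-_m$, and each address in $U^-_m$ has a minimal lower bound in $U^-_m$. So $\Pi$ satisfies (C1) for large $m$.

\begin{lem}\label{conform}
Every $A\in\K$ conforms to $\Pi$.
\end{lem}
\begin{proof}
Take a test $(A,h)$. Let $x'$ be the address of type $\sigma'$ corresponding to a productive class $C$. The set $h(x')[w_\tau]$ is the union of the sets $h\lv x$ over the $\sigma$-addresses $x$ extending $x'$. All these $x$ lie in $C$, so the union is their common set $h\lv C$. It has at most $\mu(C)$ points. Hence $h$ extends to a placement of $\Pi$, which is a p-morphism by \eqref{union}.
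\end{proof}

It remains to show that $U_m\in\K$ for all large $m$. Then $\Pi$ is coherent by Lemma \ref{conform}, and $\K=\K(\Pi)$ by Proposition \ref{suff}.

\section{Realization of the pattern}\label{SecReal}
In this section we construct a member of $\K$ that maps onto $U_m$. We begin with two operations available in any Lyndon class.

\begin{lem}[separation]\label{sep}
Let $X,Y$ be sets of leaves of $D\in\K$. Suppose that every point seeing $X$ sees a leaf outside $Y$, and every point seeing $Y$ sees a leaf outside $X$. Then there are $E\in\K$ and p-morphisms $u,v\colon E\to D$ that agree on inner points and satisfy $u^{-1}X\cap v^{-1}Y=\emptyset$.
\end{lem}
\begin{proof}
The identity on inner points, together with all pairs of leaves outside $X\times Y$, is a bisimulation. Take an amalgam along it.
\end{proof}

\begin{lem}[doubling]\label{twin}
Let $z$ be a leaf of $D\in\K$ such that every point seeing $z$ sees at least three leaves. Then the frame obtained from $D$ by adding a new leaf with the same predecessors as $z$ belongs to $\K$.
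\end{lem}
\begin{proof}
In a frame mapped onto $D$, call a point \emph{relevant} if its image sees $z$. Relevant points see at least three leaves. Apply Lemma \ref{sep} with $X=Y=\{z\}$, and map the resulting frame $E$ onto $D$ by $u$. The set $u^{-1}(z)\cup v^{-1}(z)$ is seen only by relevant points, and each of them sees two of its elements.

Fix a relevant $d\in E$ and two such elements $a,b$ seen by $d$. Let $E'\in\K$ be any frame mapped onto $E$. In $E'$, let $X$ be the set of leaves not lying over $z$, and let $Y$ be the preimage of $\{a,b\}$. Every point sees a leaf outside $Y$, and every point seeing $Y$ sees a leaf over $z$. Apply Lemma \ref{sep} and map the new frame onto $E'$ by its first p-morphism. Then every point over $d$ sees two leaves over $z$. Treating all relevant $d\in E$ in turn, we reach a frame in $\K$ in which every relevant point sees at least two elements of the fibre $F$ of $z$.

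Amalgamate this frame with itself along the bisimulation that is the identity outside $F$ and the inequality relation on $F$. Let $u,v$ be the two p-morphisms, and order $F$ linearly. Divide the leaves $c$ over $F$ into two kinds, according as $u(c)<v(c)$ or $u(c)>v(c)$. Every relevant point sees both kinds: lift along $u$ the least and the greatest element of $F$ seen by its image. Sending the second kind to the new leaf, we obtain a p-morphism onto the required frame.
\end{proof}

We need tests that witness the following facts:
\begin{itemize}
\item[(T1)] $h\lv x\not\subseteq h\lv y$, for $x\not\preceq y$;
\item[(T2)] the productivity of a productive address $x$;
\item[(T3)] $|h\lv x|\geqslant\min(\nu(x),3)$.
\end{itemize}
There are finitely many orbits of pairs of addresses, so finitely many frames suffice. By Lemma \ref{regular}(b), for every large $m$ all these facts about $x,y\in U^-_m$ are witnessed by $m$-regular tests. Fix such an $m$, large enough for (C1) and (C2) to hold for $\Pi^-$, and fix a finite family of such tests. Put $V=U^-_m$.

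A \emph{cover} is a frame $D\in\K$ with a p-morphism $\pi\colon D^-\to V$. An example is $V^\bullet$. A \emph{refinement} of a cover is a frame $E\in\K$ with a p-morphism $u\colon E\to D$. It is a cover by means of $\pi u$, and we transfer sets of leaves to it by taking preimages.

An $m$-regular test $(A,h)$ can be \emph{imported} into any cover. Namely, by Lemma \ref{regular}(a), the pairs $(d,h\pi(d))$ and all pairs of leaves form a bisimulation between $D$ and $A$. An amalgam along it is a refinement with a p-morphism $v$ onto $A$ that equals $h\pi$ on inner points. For a leaf $t$ of $A$, we call $Q=v^{-1}(t)$ a \emph{test set} and put $P(Q)=\{y\in V\mid t\in h\lv y\}$. The set $P(Q)$ is upward closed under $\preceq$, and
\[d\text{ sees }Q\ \Longleftrightarrow\ \pi(d)\in P(Q).\]
This remains true in refinements. The test sets of one test partition the leaves.

For a leaf $z$ of a cover, put $S(z)=\{\pi(d)\mid dRz\}$. We say that the members of $S(z)$ \emph{touch} $z$. In a refinement, $S(z)\subseteq S(u(z))$.

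\begin{lem}\label{bounds}
There is a cover into which all the fixed tests are imported and in which, for every test set $Q$ and every $z\in Q$, the set $S(z)$ has a lower bound in $P(Q)$.
\end{lem}
\begin{proof}
Import all the tests. Consider a test set $Q$ and a set $S\subseteq V$ that has no lower bound in $P(Q)$. Let $Y=\{z\mid S\subseteq S(z)\}$ and $X=Q\cap Y$.

If $\pi(d)$ is a lower bound of $S$, then $d$ does not see $Q$. Otherwise $\pi(d)\not\preceq y$ for some $y\in S$. By (T1), $d$ then sees a leaf not touched by $y$, and this leaf is outside $Y$. So Lemma \ref{sep} applies to $X$ and $Y$. Refine by $u$. A leaf $z\in u^{-1}Q$ with $S\subseteq S(z)$ would satisfy $u(z)\in X$ and $v(z)\in Y$, so there is no such leaf. This persists in further refinements. It remains to treat all pairs $(Q,S)$ in turn.
\end{proof}

From now on, all covers are refinements of this one, so they share its properties. For $y\in V$, let $\Lambda_y$ be the set of leaves of $U_m$ seen by $y$. For a leaf $z$ of a cover, put
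\[\Lambda(z)=\bigcap_{y\in S(z)}\Lambda_y.\]
If $w$ is a lower bound of $S(z)$ in $V$, then $\Lambda_w\subseteq\Lambda(z)$. In particular, $\Lambda(z)\neq\emptyset$.

\begin{lem}\label{section}
For every cover $D$ there is a placement of $\Pi^-$ in $D^-$ whose restriction $e$ to $V$ satisfies $\pi e=\mathrm{id}$.
\end{lem}
\begin{proof}
Suppose that $e(x)$ lies over $x$. By (C1), the $\tau$-children of $x$ in $V$ belong to $x[w_\tau]$, which is the image of $e(x)[w_\tau]$. If $\mu_\tau=\omega$, choose preimages for them, and use the indices $k\geqslant m$ to list $e(x)[w_\tau]$. Otherwise these children are $\mu_\tau$ distinct points, while $|e(x)[w_\tau]|\leqslant\mu_\tau$. So $\pi$ maps $e(x)[w_\tau]$ bijectively onto them. Outside $V$, continue the placement arbitrarily.
\end{proof}

We call $e$ a \emph{section}. It preserves $R$ and depth, and it is part of a test. Together with (T1) and (T3), this gives for $x,y\in V$
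\begin{equation}\label{sect}
x\preceq y\ \Longleftrightarrow\ e\lv x\subseteq e\lv y,\qquad \min(\nu(x),3)\leqslant|e\lv x|\leqslant\nu(x).
\end{equation}

\begin{lem}\label{small}
If $y\in V$ is small, then $|\Lambda_y|\leqslant2$. If moreover $\Lambda_y$ has two elements $\lambda,\lambda'$, then:
\begin{itemize}
\item[(a)] every small $y'\in V$ with $\Lambda_{y'}=\Lambda_y$ is equivalent to $y$;
\item[(b)] there are disjoint test sets $Q_\lambda,Q_{\lambda'}$ with $y\in P(Q_\lambda)\cap P(Q_{\lambda'})$ such that $\lambda\in\Lambda(z)$ for every $z\in Q_\lambda$ touched by an address equivalent to $y$, and likewise for $\lambda'$.
\end{itemize}
\end{lem}
\begin{proof}
Case 1: $y$ is minimal. Then $|\Lambda_y|=\nu(y)$. Suppose that $\nu(y)=2$. In (a) we have $y\preceq y'$, so $e\lv y=e\lv{y'}$ and $y\approx y'$ by \eqref{sect}. For (b), take the test sets of the two leaves given by (T3). If $z$ is touched by an address equivalent to $y$, then every lower bound of $S(z)$ is equivalent to $y$. Hence $\Lambda(z)=\Lambda_y$.

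Case 2: $y$ is not minimal. By $(*)$, there is $x\prec y$ in $V$. For every such $x$, \eqref{sect} gives $\nu(x)=1$. So $x$ is minimal, and its class has one leaf in $U_m$. Again by \eqref{sect}, these addresses $x$ fall into at most two classes.

We claim that $y$ is not productive. Otherwise let $Q$ be the test set given by (T2), and let $X$ consist of the leaves in $Q$ touched by $y$. For $z\in X$, a lower bound of $S(z)$ in $P(Q)$ is equivalent to $y$. So every point seeing $X$ lies over an address $\succeq y\succ x$. Such a point sees the test set of the leaf in $h\lv x$, taken from the same test, and this set is disjoint from $Q$. Apply Lemma \ref{sep} with $Y=X$, and take a section $e'$ of the new cover. The point $e'(y)$ sees a leaf in $u^{-1}X$, a leaf in $v^{-1}X$ and the leaf in $e'\lv x$. These three are distinct, because $x\notin P(Q)$. This contradicts $\nu(y)\leqslant2$.

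Thus $|\Lambda_y|\leqslant2$. Suppose that $\lambda,\lambda'$ belong to the classes of $x,x'\prec y$. Then $e\lv y=e\lv x\cup e\lv{x'}$, and (a) follows from \eqref{sect}. For (b), use a test with $h\lv x\neq h\lv{x'}$, and let $Q_\lambda,Q_{\lambda'}$ be the test sets of these two leaves. Let $z\in Q_\lambda$ be touched by an address equivalent to $y$. A lower bound of $S(z)$ in $P(Q_\lambda)$ is equivalent to $y$ or to $x$, and therefore $\lambda\in\Lambda(z)$. The case of $\lambda'$ is symmetric.
\end{proof}

A leaf of a cover is \emph{tight} if it is touched by a small address. A \emph{colouring} assigns to each tight leaf $z$ a colour $c(z)\in\Lambda(z)$, so that every point over a small address $y$ sees all colours from $\Lambda_y$. An inner point $d$ is \emph{good} for $c$ if, for every $\lambda\in\Lambda_{\pi(d)}$, it sees a leaf $z$ with $\lambda\in\Lambda(z)$ that is either not tight or has colour $\lambda$. A refinement inherits a colouring, and all points over a good point are good.

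\begin{lem}\label{colour}
Every cover has a colouring for which all values of a section $e$ are good.
\end{lem}
\begin{proof}
Let $z$ be touched by a small $y$, so that $\Lambda(z)\subseteq\Lambda_y$. If $\Lambda(z)$ is a singleton, the colour is forced. Otherwise $\Lambda(z)=\Lambda_y=\{\lambda,\lambda'\}$, and this set determines the class of $y$ by Lemma \ref{small}(a). Fix $Q_\lambda,Q_{\lambda'}$ for this class. Put $c(z)=\lambda$ if $z\in Q_\lambda$, and $c(z)=\lambda'$ otherwise. By Lemma \ref{small}(b), $c$ is a colouring.

Let $y\in V$ and $\lambda\in\Lambda_y$, and choose $x\in C(\lambda)\cap V$. Then $e\lv x\subseteq e\lv y$. If $x$ is small, then $e(x)$ sees the colour $\lambda$. Otherwise take $z\in e\lv x$ in the test set given by (T2) for $x$. By Lemma \ref{bounds}, $x$ is a lower bound of $S(z)$. Hence $\lambda\in\Lambda(z)$ and $z$ is not tight.
\end{proof}

A cover may contain many points outside a section, and we have no direct control over them. The next two lemmata make them good as well.

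\begin{lem}\label{copies}
There is a cover with finitely many colourings such that every inner point is good for one of them.
\end{lem}
\begin{proof}
Take a cover $D$, a section $e$ and a colouring as in Lemma \ref{colour}. Let $g$ be a placement of $\Pi^-$ in $V$ such that, for $\mu_\tau=\omega$, the value $g(x(\tau,k))$ runs cyclically through $g(x)[w_\tau]$ as a function of $\lfloor k/2\rfloor$. Let $\ell$ be the greatest length of an address in $U^-$. An address \emph{follows} a sequence $b\in\{0,1\}^\ell$ if, for every $t$, its $t$-th index has the parity of $b_t$. Every address follows some $b$.

For each $b$ we build a placement $h_b$ in $D^-$ such that
\[\pi h_b=g,\qquad h_b(x)=eg(x)\ \text{ whenever $x$ follows $b$}.\]
Let $h_b(x)$ be defined. Then $\pi$ maps $h_b(x)[w_\tau]$ onto $g(x)[w_\tau]$. If a $\tau$-child of $x$ follows $b$, so does $x$, and the prescribed value lies in $h_b(x)[w_\tau]$ because $e$ preserves $R$ and depth. We must cover $h_b(x)[w_\tau]$ with the help of the other children.
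\begin{itemize}
\item If $\mu_\tau=1$, there is no choice to make.
\item If $\mu_\tau=2$, at most one child follows $b$. If $g$ differs on the two children, then $\pi$ is injective on $h_b(x)[w_\tau]$ and there is again no choice. Otherwise all of this set lies over one point, and an unconstrained child takes the remaining value, if there is one.
\item If $\mu_\tau=\omega$, all children of one parity are unconstrained, and $g$ takes each of its values on them periodically. Over each value, let $h_b$ run cyclically through its preimages in $h_b(x)[w_\tau]$.
\end{itemize}

All placements $h_b$ are $m'$-regular for $m'\geqslant4|V||D|$. Choose such an $m'$ with $V'=U^-_{m'}\in\K^-$. Start from $(V')^\bullet$ and import all tests $(D,h_b)$, with $V'$ in the role of $V$. We obtain $E\in\K$, a p-morphism $\rho\colon E^-\to V'$, and p-morphisms $v_b\colon E\to D$ that equal $h_b\rho$ on inner points.

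The map $\pi v_b=g\rho$ does not depend on $b$. So it makes $E$ a cover, which refines $D$ by each $v_b$ and inherits a colouring $c_b$. If $\rho(d)$ follows $b$, then $v_b(d)$ is a value of $e$, and $d$ is good for $c_b$.
\end{proof}

\begin{lem}\label{merge}
Let $c,c'$ be colourings of a cover $D$. Then some refinement has a colouring for which every point over a point good for $c$ or for $c'$ is good.
\end{lem}
\begin{proof}
Let $Z$ consist of the identity on inner points and of those pairs of leaves $(z,z')$ for which either no small address touches both leaves, or $c(z)=c'(z')$. We check that $Z$ is a bisimulation.

Suppose that $d$ sees $z$ and $(z,z)\notin Z$. Then $c(z)\neq c'(z)$. By Lemma \ref{small}, the small addresses touching $z$ are all equivalent to one address $y$, and $\Lambda(z)=\Lambda_y$. If $\pi(d)$ is small, it is one of them, so $d$ sees a leaf $z'$ with $c'(z')=c(z)$. Otherwise $\pi(d)\not\preceq y$, and by (T1) $d$ sees a leaf $z'$ touched by no address equivalent to $y$. In both cases $zZz'$. The back condition is symmetric.

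Let $u,v$ be the p-morphisms of an amalgam along $Z$. A small address touching a leaf $z$ of the amalgam touches both $u(z)$ and $v(z)$, so $cu(z)=c'v(z)$. Thus the colourings inherited through $u$ and through $v$ coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}]
By Lemma \ref{copies} and repeated use of Lemma \ref{merge}, there is a cover $D$ with a colouring $c$ for which all inner points are good. If a leaf $z$ is not tight, then by (T3) every point seeing it sees at least three leaves. By Lemma \ref{twin}, we stay in $\K$ if we replace each such $z$ by $|\Lambda(z)|$ copies.

Map the inner points by $\pi$, the tight leaves by $c$, and the copies of each other leaf $z$ onto $\Lambda(z)$. This map into $U_m$ preserves $R$ by the definition of $\Lambda(z)$. It satisfies the back condition because all inner points are good. Hence $U_m\in\K$, as required.
\end{proof}

\section{Shallow axioms}\label{SecShal}
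In this section we show that Lyndon interpolation forces a finite axiomatization to be of a special form.

Let $\varphi^N$ be the result of substituting $p\wedge\Box^N\bot$ for every variable $p$ in $\varphi$. A formula $\varphi$ is \emph{$N$-shallow} if $\GL\vdash\varphi\leftrightarrow\varphi^N$, and \emph{shallow} if it is $N$-shallow for some $N$. Since $\GL\vdash\Box^N\bot\to(\chi\leftrightarrow\chi^N)$, the $N$-shallow formulas are closed under substitution. They are also closed under conjunction, and they include all formulas $\chi^N$ and $\chi\wedge\Box^N\bot$.

Let $F$ be a frame that is a tree. Take a variable $p_x$ for each $x\in F$, and put $r=\neg\bigvee_xp_x$. A point is \emph{labelled} $x$ if $p_x$ is true at it. The set $\Gamma_F$ consists of the variable of the root and of the formulas $\boxdot\chi$, where $\chi$ is any of
\begin{gather*}
\neg(p_x\wedge p_y)\ \ (x\neq y),\qquad p_x\to\Diamond p_y\ \ (xRy),\qquad p_x\to\neg\Diamond p_y\ \ (\text{not }xRy),\\
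r\to\Box r,\qquad p_x\to\Diamond(r\wedge\Diamond^k\top)\ \ (k\in\mathbb N).
\end{gather*}

\begin{lem}\label{trees}
Let $L$ have Lyndon interpolation and infinite depth. Then all chains validate $L$, and $\Gamma_F$ is $L$-consistent for every tree $F$.
\end{lem}
\begin{proof}
By L\"ob's axiom, each formula $\Diamond^n\top\wedge\Box^{n+1}\bot$ is $L$-consistent. So all slices are non-empty by (F4), and they contain the chains. If $F$ is a chain, every finite part of $\Gamma_F$ is satisfied in a long chain.

We continue by induction on $|F|$. Let $x_1\neq x_2$ be leaves of $F$. Put $F_1=F\setminus\{x_2\}$, $F_2=F\setminus\{x_1\}$ and $S=F_1\cap F_2$. Write $\Gamma_{F_1}$ in variables $p_x$ and $\Gamma_{F_2}$ in variables $q_x$. Let $M_1,M_2$ be cones in the canonical model of $L$ whose roots satisfy these sets. Every labelled point sees an unlabelled point of depth $\infty$, and hence unlabelled points of all depths.

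Put $aZb$ if $a\in M_1$ and $b\in M_2$ have the same depth, and either they have the same label from $S$, or neither has a label from $S$ and at most one is labelled. Suppose that $aZb$ and $aRa'$. If $a'$ has a label from $S$, then so does $a$, and $b$ sees a point with the label of $a'$. Otherwise we match $a'$ with an unlabelled successor of $b$ of the same depth. By symmetry, $Z$ is a bisimulation.

Apply Lemma \ref{joint} with the pairs $(p_x,q_x)$ and $(\neg p_x,\neg q_x)$ for $x\in S$, and the pair $(p_{x_1},\neg q_{x_2})$. The resulting consistent set implies $\Gamma_F$, with $q_{x_2}$ in the role of $p_{x_2}$. Indeed, a point labelled $x_1$ has no $q$-label, so neither have its successors, and symmetrically for $x_2$. For the last group of formulas, a point labelled in $F_1$ sees a point satisfying $\Diamond^k\top$ without a $p$-label. If this point is labelled $x_2$, it sees in turn a point satisfying $\Diamond^k\top$ with no label at all. The case of $x_2$ is symmetric.
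\end{proof}

\begin{lem}\label{freetop}
Let $L=\GL\oplus\varphi$ have Lyndon interpolation and infinite depth. Then, for some $N$, every frame with at most one point of each depth below $N$ validates $L$.
\end{lem}
\begin{proof}
Let $N$ exceed the number of subformulas $\Box\psi$ of $\varphi$ by $2$. Suppose that such a frame $A$ refutes $\varphi$. We may assume that it does so at the root. Since $A$ is not a chain, it has non-root points $c_0,\dots,c_{N-1}$ of depths $0,\dots,N-1$. For some $j$, the same subformulas $\Box\psi$ are true at $c_j$ and at $c_{j+1}$. So $\Box\psi\to\psi$ is true at $c_j$ for all these subformulas.

Unravel the part of $A$ of depth greater than $j$ into a tree $F$, with the natural map $f\colon F\to A$. Take a cone in the canonical model of $L$ whose root satisfies $\Gamma_F$. Send its points labelled $x$ to $f(x)$, and its unlabelled points of depth $i$ to $c_{\min(i,j)}$. The successors of each point are mapped onto the successors of its image, possibly together with $c_j$ when the image is $c_j$.

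The preimage of the valuation of $A$ is defined by formulas. By induction and the choice of $j$, under this substitution every subformula of $\varphi$ has the same truth value at a point and at its image. So a substitution instance of $\varphi$ fails in the canonical model of $L$, which is impossible.
\end{proof}

\begin{prop}\label{shallow}
Every finitely axiomatizable logic $L$ with Lyndon interpolation has a shallow axiom.
\end{prop}
\begin{proof}
If $L=\GL\oplus\varphi$ contains $\Box^N\bot$, take $\varphi\wedge\Box^N\bot$. Otherwise take $N$ from Lemma \ref{freetop}, and write $o$ for $\Box^N\bot$.

Let $\psi\in L$. Then $\GL$ proves the result of substituting $p\wedge\neg o$ for every variable $p$ in $\psi$. Indeed, in a finite countermodel we could identify all points of equal depth below $N$, contrary to Lemma \ref{freetop}. Hence $L$ is true in every model of $\GL$ in which all variables imply $\neg o$.

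Let $L_0\subseteq L$ be the logic axiomatized by $\{\psi^N\mid\psi\in L\}$. We show that an $L_0$-consistent formula $\theta$ is $L$-consistent. Let $\theta$ be true at a point $w$ of the canonical model $M$ of $L_0$. Obtain $M_1$ from $M$ by giving every variable $p$ the value of $p\wedge o$. All theorems of $L$ are true in $M_1$. If $o$ holds at $w$, then $\theta$ is true at $w$ in $M_1$, and we are done. So assume that $o$ fails at $w$.

Take new variables $q_p$ for the variables $p$ of $\theta$, and $q_\chi$ for its subformulas $\Box\chi$. Put $\sigma_\chi=\neg o\wedge\Box(o\to\chi)$. This formula has the same value in $M$ and in $M_1$. Obtain $M_2$ from $M$ by giving $q_p$ the value of $p\wedge\neg o$, giving $q_\chi$ the value of $\sigma_\chi$, and making all other variables false. All theorems of $L$ are true in $M_2$. Define a translation that commutes with the Boolean connectives by
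\[p^\sharp=q_p,\qquad(\Box\chi)^\sharp=q_\chi\wedge\Box(\neg o\to\chi^\sharp).\]
Then $\theta^\sharp$ is true at $w$ in $M_2$. By Lemma \ref{joint} for the identity bisimulation, the formula $\neg o\wedge\theta^\sharp\wedge\bigwedge_\chi\boxdot(\sigma_\chi\leftrightarrow q_\chi)$ is $L$-consistent.

In a cone whose root satisfies this formula, substitute $(o\wedge p)\vee(\neg o\wedge q_p)$ for each $p$. By induction, every subformula $\chi$ of $\theta$ becomes equivalent to $\chi$ where $o$ holds, and to $\chi^\sharp$ elsewhere. So a substitution instance of $\theta$ is $L$-consistent, and hence so is $\theta$.

Thus $L=L_0$. Since $L$ is finitely axiomatizable, finitely many of the formulas $\psi^N$ suffice. Their conjunction is a shallow axiom.
\end{proof}

\section{Lyndon interpolation}\label{SecLyn}
In this section we combine the preceding results.

\begin{lem}\label{basis}
Let $L$ have a shallow axiom or finite depth. For each finite set of variables $P$ there is a shallow formula $\Phi_P\in L$ in these variables with the following property: if $\boxdot\Phi_P$ is true at the root of a finite model, then the frame of its $P$-quotient validates $L$. Moreover, $L$ has the finite model property.
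\end{lem}
\begin{proof}
If $L$ has a shallow axiom, then by (F2) this axiom has finitely many substitution instances in $P$, up to equivalence in $\GL$. Let $\Phi_P$ be their conjunction. If $\Box^N\bot\in L$, take instead the conjunction of the formulas $\psi\wedge\Box^N\bot$, where $\psi$ ranges over the theorems of $L$ in $P$. The first claim follows from (F3). If a formula $\psi$ in $P$ is not in $L$, then $\GL\nvdash\boxdot\Phi_P\to\psi$. By (F1) and the first claim, $\psi$ is refuted on a frame for $L$.
\end{proof}

\begin{thm}\label{main}
Let $L$ be a normal extension of $\GL$ that is finitely axiomatizable or has finite depth. Then $L$ has Lyndon interpolation if and only if
\begin{itemize}
\item[(i)] $L=\GL\oplus\varphi$ for a shallow formula $\varphi$, and
\item[(ii)] every non-empty slice of $L$ has the form $\K(\Pi)$ for a coherent pattern $\Pi$.
\end{itemize}
In this case $L$ has the finite model property and is decidable, and $\varphi$ can be chosen in two variables.
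\end{thm}
\begin{proof}
($\Rightarrow$) Condition (ii) follows from Lemma \ref{slices} and Theorem \ref{classes}. By Proposition \ref{shallow}, Lemma \ref{basis} applies to $L$. Put $L_2=\GL\oplus\Phi_{\{p,q\}}\subseteq L$. If a frame validates $L_2$, then all its $\{p,q\}$-quotients validate $L$. By (ii) and Lemma \ref{effective}, the frame itself validates $L$. Since $L_2$ has the finite model property by Lemma \ref{basis}, we get $L=L_2$. This proves (i) with two variables. A finitely axiomatizable logic with the finite model property is decidable.

($\Leftarrow$) Assume $L\vdash\alpha\to\beta$. Let $P$ be the set of variables of this implication, and let $P'$ be a disjoint copy of $P$. A prime denotes renaming into $P'$. Let $l$ range over the literals $p$ such that $p$ occurs positively in both $\alpha$ and $\beta$, and the literals $\neg p$ such that $p$ occurs negatively in both. Take new variables $r_l$. We claim that
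\begin{equation}\label{split}
\GL\vdash\boxdot\Phi_P\wedge\alpha\wedge\bigwedge_l\boxdot(l\to r_l)\ \to\ \Bigl(\boxdot\Phi_{P'}\wedge\bigwedge_l\boxdot(r_l\to l')\to\beta'\Bigr).
\end{equation}

Otherwise, take a finite model refuting this formula at its root. Let $A$ and $B$ be its $P$-quotient and its $P'$-quotient. Their frames lie in one slice of $L$. The pairs of images of points of the model form a bisimulation $Z$, and if $aZb$ and $a\models l$, then $b\models l'$. By (ii) and Proposition \ref{suff}, the slice contains an amalgam $D$ along $Z$.

Let $X_p,X'_p\subseteq D$ be the preimages of the values of $p$ in $A$ and of $p'$ in $B$. Let the value of $p$ in $D$ be the union of $X_p$, if $p$ occurs positively in $\alpha$, and of $X'_p$, if $p$ occurs negatively in $\beta$. By the property of $Z$, this value is contained in $X_p$ if $p$ occurs negatively in $\alpha$, and in $X'_p$ if $p$ occurs positively in $\beta$. By monotonicity, $\alpha$ is true and $\beta$ is false at the root of $D$. This contradiction proves \eqref{split}.

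By Theorem \ref{GLlip}, the implication \eqref{split} has an interpolant that contains only the variables $r_l$, and only positively. Substituting $l$ for $r_l$ and $p$ for $p'$, we obtain a Lyndon interpolant of $\alpha\to\beta$ in $L$.
\end{proof}

\section{Applications}\label{SecApp}
For logics of finite depth, Theorem \ref{main} gives a complete list.

\begin{cor}\label{count}
The consistent logics with Lyndon interpolation that contain $\Box^{n+1}\bot$ correspond bijectively to the sequences $\K_0,\dots,\K_k$ with $k\leqslant n$ such that each $\K_i$ is the class of a coherent pattern of depth $i$, and every cone of a frame in one of these classes belongs to one of them. The number of these logics is $2^{2^{\Theta(n)}}$. For $n=2$ it is $64$.
\end{cor}
\begin{proof}
A logic of finite depth is determined by its slices. Conversely, suppose that a frame $A$ validates the logic of such a sequence. Then the diagram of $A$ is satisfied in a listed frame, so $A$ is an image of a cone of that frame and is listed itself. The first claim now follows from Theorem \ref{main}.

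A pattern of depth $n$ has at most $2^n$ types, and so at most $(n+1)4^n$ orbits of pairs of addresses. This gives the upper bound.

For the lower bound, let $W$ be any set of words of length $\lfloor(n-1)/2\rfloor$ in the letters $1,\dots,n-1$. Let $\K_W$ consist of the frames of depth $n$ in which $\mathit{root}[w0]$ is a singleton for each $w\in W$. This is a Lyndon class, since a bisimulation with the componentwise relation is an amalgam that satisfies the same conditions. Take all frames as the lower slices. To see that $W$ can be recovered from $\K_W$, fix a word $w$ of the given length. Attach to the root of a chain of depth $n$ a new branch whose points have the depths $w0$ and see the points of the chain of smaller depth. This frame lies in $\K_W$ if and only if $w\notin W$. There are $2^{2^{n-o(n)}}$ sets $W$.

Finally, the construction of Section \ref{SecCons} gives one class of depth $0$, and three of depth $1$, with at most $1$, $2$ or $\omega$ leaves. For depth $2$, the addresses of depth $1$ are either all equivalent or pairwise incomparable, and the root either gets $\omega$ leaves of its own or none. So we obtain exactly the classes of Example \ref{depth2}, ten for each value of $\mu$. Such a class can be combined with a class of depth $1$ that allows at least $\mu$ leaves. The total is $1+3+10\cdot(3+2+1)=64$.
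\end{proof}

The next corollary is the Lyndon counterpart of Maksimova's theorem \cite{Mak89}.

\begin{cor}
There is a continuum of normal extensions of $\GL$ with Lyndon interpolation.
\end{cor}
\begin{proof}
Put $\delta_i=\Diamond^i\top\wedge\Box^{i+1}\bot$. For $I\subseteq\mathbb N$, let $L_I$ have the axioms $\Diamond(\delta_i\wedge p)\to\Box(\delta_i\to p)$ for $i\in I$. Its frames are those with at most one point of each depth $i\in I$, so these logics are distinct. If $I$ is finite, then $L_I$ has a shallow axiom, and its slices are Lyndon classes by the componentwise construction above. So $L_I$ has Lyndon interpolation by Theorems \ref{classes} and \ref{main}. The property passes to unions of ascending chains of logics.
\end{proof}

Theorem \ref{main} does not carry over to Craig interpolation.

\begin{prop}
Some extension of $\GL$ has Craig interpolation but not Lyndon interpolation.
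\end{prop}
\begin{proof}
Let $F$ consist of a root, one point $d$ of depth $1$ and two leaves $a,b$, where $d$ sees only $a$. The frames of its logic $L$ are $F$ and the chains of depth at most $2$. Consider the bisimulation of $F$ with itself that is the identity on inner points and contains the pairs $(a,a)$, $(a,b)$, $(b,a)$. An amalgam along it has at least three leaves. By Lemma \ref{slices}, $L$ lacks Lyndon interpolation.

Suppose that $\alpha\to\beta$ has no Craig interpolant in $L$. By (F2), there are models of $\alpha$ and of $\neg\beta$, on frames for $L$, that have the same quotient with respect to the common variables. Pull both models back to a cone of $F$ of the same depth. A cone of $F$ has at most one p-morphism onto any given frame, so the two valuations agree on the common variables. Together they refute $\alpha\to\beta$ on this cone, and hence $\alpha\to\beta\notin L$.
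\end{proof}

\end{document}
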